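# A short proof of volume rigidity for PSL(n,ℂ)-representations of hyperbolic 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucher, Burger and Iozzi proved a sharp bound for the Borel invariant of a representation of a finite-volume hyperbolic 3-manifold group into PSL(n,ℂ), and determined the equality case. We give a short proof of their theorem that uses no degenerate configurations of flags, no measurable boundary maps and no ergodic theory. The same argument shows that almost maximal representations are close, up to conjugation, to the geometric one, as Guilloux conjectured.

## 1. Introduction

Fix $n\ge2$ and put
$$H=\mathrm{PSL}(2,\mathbb C),\qquad G=\mathrm{PSL}(n,\mathbb C)=\mathrm{PGL}(n,\mathbb C),\qquad N=\frac{n(n^2-1)}6 .$$
Let $\pi_n:H\to G$ be the irreducible holomorphic representation. Let $\Gamma<H$ be a torsion-free lattice, cocompact or not, and let $M=\Gamma\backslash\mathbb H^3$. The *Borel invariant* $\mathcal B(\rho)$ of a representation $\rho:\Gamma\to G$ is the pull-back of the bounded Borel class, evaluated on the relative fundamental class of $M$. The definition is recalled in §3.

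**Theorem A** (Bucher–Burger–Iozzi [2, Theorem 1]). *Every representation $\rho:\Gamma\to G$ satisfies*
$$|\mathcal B(\rho)|\le N\operatorname{Vol}(M),$$
*with equality if and only if $\rho$ is conjugate to $\pi_n|_\Gamma$ or to its complex conjugate.*

### Previous work

For $n=2$ this is the volume rigidity theorem, which goes back to Gromov and Thurston [10]; see [1]. For general $n$ the only proof we know is the original one [2]. It has two long parts.

1. Goncharov's cocycle on generic quadruples of flags [5] is extended to all quadruples. The cocycle identity, the sharp bound and the equality case are then proved for the extension.
2. The pulled-back class is represented by a measure-valued Furstenberg boundary map, which requires that extension. The transfer map and a theorem of Bloch give an integral identity almost everywhere, which is then shown to hold everywhere. The boundary map is shown to take values in Dirac masses, and is identified using the ergodicity of a dense group of isometries.

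### What is new

We give a proof of Theorem A that needs neither the extension nor the boundary theory.

We smear a *compact* tetrahedron over $M$ and attach to each of its four vertices its *own* generically chosen orbit of flags. Only generic quadruples then occur. On these the cocycle is a sum of $N$ volumes of ideal tetrahedra, so the inequality is immediate. Rigidity follows from the same formula by letting the vertices tend to infinity.

The argument applies unchanged to a sequence of representations, so we run it in that form.

**Theorem B.** *If $\rho_k:\Gamma\to G$ are representations with $\mathcal B(\rho_k)\to N\operatorname{Vol}(M)$, then there are $u_k\in G$ such that $u_k\rho_k(\gamma)u_k^{-1}\to\pi_n(\gamma)$ for every $\gamma\in\Gamma$.*

Thus $\mathcal B$ is bounded away from its maximum outside any neighbourhood of $[\pi_n|_\Gamma]$ in the character variety. This proves Guilloux's conjecture [7, Conjecture 1]. Francaviglia and Savini [3] proved the case $n=2$. For general $n$, Savini [9] treated torsion-free finite-index subgroups of the reflection group of the regular ideal tetrahedron, assuming that flag-valued boundary maps exist. To our knowledge the general case is new.

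We do not need, and do not reprove, the computation of $H^3_{cb}(G)$ in [2].

### Standard facts used

A *cocycle* on a set is a real function $C$ of four points such that $\sum_{i=0}^4(-1)^iC(y_0,\dots,\widehat{y_i},\dots,y_4)=0$. We write $\mathbb P^1=\partial\mathbb H^3$, and $\varepsilon(h)=\pm1$ for the orientation sign of an isometry $h$.

**(F1)** The signed volume $\operatorname{vol}$ of geodesic tetrahedra is a Borel cocycle on $\mathbb H^3\cup\mathbb P^1$. It satisfies $\operatorname{vol}(hx)=\varepsilon(h)\operatorname{vol}(x)$ and $|\operatorname{vol}|\le v_3$, where $v_3$ is the volume of the regular ideal tetrahedron. On four distinct points of $\mathbb P^1$ it is the Bloch–Wigner function of their cross-ratio. That function is continuous on $\mathbb P^1$, and equals $\pm v_3$ only at $e^{\pm i\pi/3}$, respectively. Quadruples with these cross-ratios are called *regular*, and $\operatorname{vol}$ is continuous at them. See [10, Chapters 6–7] and [8, §§10.4, 11.4].

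**(F2)** The real bounded cohomology of a connected manifold with abelian fundamental group vanishes in positive degrees [6]. This is needed only to define $\mathcal B$ when $M$ has cusps.

**(F3)** By Borel's density theorem, $\pi_n(\Gamma)$ preserves no proper nonzero subspace of $\mathbb C^n$.

## 2. Generic flags

The three lemmas of this section are essentially known. We prove them in full, since the proofs are short for generic flags.

Let $\mathcal F$ be the compact manifold of complete flags $0=F^0\subset F^1\subset\dots\subset F^n=\mathbb C^n$. For flags $F_0,\dots,F_m$ and a multi-index $J=(j_0,\dots,j_m)$ of nonnegative integers, put
$$F^J=F_0^{j_0}+\dots+F_m^{j_m},\qquad |J|=j_0+\dots+j_m .$$
The tuple is *generic* if $\dim F^J=|J|$ whenever $|J|\le n$. This is an open condition. Let $e_i$ be the $i$-th unit multi-index. For a generic tuple and $|J|<n$, the line $F^{J+e_i}/F^J$ is a point $P_i^J$ of $\mathbb P(\mathbb C^n/F^J)$.

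If $|J|=n-2$, the $P_i^J$ are distinct points of a projective line. Goncharov's function on generic quadruples is
$$B(F_0,\dots,F_3)=\sum_{|J|=n-2}\operatorname{vol}(P_0^J,P_1^J,P_2^J,P_3^J).$$
It is $G$-invariant and changes sign under complex conjugation. The sum has $\binom{n+1}3=N$ terms, so
$$|B|\le Nv_3. \tag{1}$$

**Lemma 1** (Goncharov [5]). *$B$ satisfies the cocycle identity on generic quintuples.*

*Proof.* For a multi-index $J$ with five entries and $|J|=n-2$, let $v_i(J)$ be the volume of the four points $P^J_l$, $l\ne i$. By (F1),
$$\sum_i(-1)^iv_i(J)=0 .$$
If $|K|=n-3$, the five points $P^K_l$ lie in a projective plane and no three are collinear. So they lie on a smooth conic. Projection from $P^K_i$ maps this conic isomorphically onto $\mathbb P(\mathbb C^n/F^{K+e_i})$ and sends $P_l^K$ to $P_l^{K+e_i}$ for $l\neq i$. The cocycle identity for $\operatorname{vol}$ on the conic therefore reads
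$$\sum_i(-1)^iv_i(K+e_i)=0 .$$
Sum the first identity over all $J$ and subtract the sum of the second over all $K$. What remains is $\sum_i(-1)^i\sum_{J:\,j_i=0}v_i(J)=0$, which is the claim. ∎

Realize $\pi_n$ on the dual of the space of binary forms of degree $n-1$. For $\xi\in\mathbb P^1$ let $\ell_\xi$ be a nonzero linear form vanishing at $\xi$. The *Veronese flag* $\varphi(\xi)$ has as its $j$-th space the annihilator of the forms divisible by $\ell_\xi^{\,j}$. The map $\varphi:\mathbb P^1\to\mathcal F$ is continuous and $\pi_n$-equivariant.

**Lemma 2** (compare [4], [2]). *If $\xi_0,\dots,\xi_3$ are distinct, the flags $V_i=\varphi(\xi_i)$ are generic, and for $|J|=n-2$ the points $P_i^J$ have the same cross-ratio as the $\xi_i$. In particular $B(V_0,\dots,V_3)=N\operatorname{vol}(\xi_0,\dots,\xi_3)$.*

*Proof.* The annihilator of $V^J$ consists of the forms divisible by $\prod_i\ell_{\xi_i}^{\,j_i}$. For $|J|\le n$ it has dimension $n-|J|$. For $|J|=n-2$, division by this product identifies it with the space of linear forms. Dually, $\mathbb C^n/V^J$ is identified with $\mathbb C^2$, and $P^J_i$ with $\ker\ell_{\xi_i}=\xi_i$. ∎

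A generic triple $(F_0,F_1,F_2)$ determines a projective frame, consisting of the $n$ lines $F_0^j\cap F_1^{n+1-j}$ and the line $F_2^1$. This frame determines $F_0$, $F_1$ and $F_2^1$. Let $\Phi(F_0,F_1,F_2)\in G$ be the unique element carrying the standard frame to it. Then $\Phi$ is continuous, and $\Phi(gT)=g\,\Phi(T)$ for every $g\in G$ and generic triple $T$.

**Lemma 3** (compare [2], [9]). *Let $\xi=(\xi_0,\dots,\xi_3)$ be regular and $V_i=\varphi(\xi_i)$. Let $(F_0,\dots,F_3)$ run through a sequence of generic quadruples with $B(F_0,\dots,F_3)\to N\operatorname{vol}(\xi)$.*

*(a) With $g=\Phi(V_0,V_1,V_2)\,\Phi(F_0,F_1,F_2)^{-1}$, we have $gF_i\to V_i$ for all $i$.*

*(b) If $F_i\to V_i$ for $i=0,1,2$, then $F_3\to V_3$.*

*Proof.* In (b) we have $g\to1$, so it suffices to prove (a). Replacing $F_i$ by $gF_i$, we may assume $F_0=V_0$, $F_1=V_1$ and $F_2^1=V_2^1$. Each of the $N$ terms of $B$ must tend to $\operatorname{vol}(\xi)=\pm v_3$. By (F1), each of the $N$ cross-ratios tends to that of $\xi$.

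We show $F_3^j\to V_3^j$ by induction on $j$, the case $j=0$ being trivial. Assume it for some $j\le n-2$, and let $J=(a,b,0,j)$ with $a+b=n-2-j$. The subspace $F^J$ and the three hyperplanes $F^{J+e_0},F^{J+e_1},F^{J+e_2}$ through it converge to their counterparts for $V$, because $V$ is generic. Three distinct members of a pencil and the cross-ratio determine the fourth member continuously. So Lemma 2 gives $F^{J+e_3}\to V^{J+e_3}$. Hence every limit point of $F_3^{j+1}$ is contained in
$$\bigcap_{a+b=n-2-j}\big(V_0^a+V_1^b+V_3^{j+1}\big)=V_3^{j+1}.$$
This equality holds because the forms $\ell_{\xi_0}^a\ell_{\xi_1}^b\ell_{\xi_3}^{j+1}$ span the forms divisible by $\ell_{\xi_3}^{j+1}$. The induction is complete, so $F_3\to V_3$.

About $F_2$ we used only that $F_2^1\to V_2^1$. Since now $F_3^1\to V_3^1$, we can exchange the indices 2 and 3 to get $F_2\to V_2$. ∎

## 3. An integral formula for the Borel invariant

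### The invariant

Let $c$ be a bounded $\Gamma$-invariant cocycle on $\mathbb H^3$. Evaluating it on the vertices of lifted simplices gives a bounded singular cocycle on $M$, also written $c$. Let $E\subset M$ be the union of disjoint open horospherical neighbourhoods of the cusps; it is empty if $M$ is closed. By (F2), the map $H_b^3(M,E)\to H^3_b(M)$ is an isomorphism. So there is a bounded 2-cochain $b$ such that $c-\delta b$ vanishes on simplices in $E$, and
$$\langle c,[M]\rangle:=\langle c-\delta b,[M,E]\rangle$$
depends only on the bounded class of $c$.

Let $\nu$ be the $\mathrm U(n)$-invariant probability measure on $\mathcal F$. The bounded Borel class is represented by the cocycle
$$\beta(g_0,\dots,g_3)=\int_{\mathcal F^4}B(g_0A_0,\dots,g_3A_3)\,d\nu^4(A)$$
on $G$. Using a Borel fundamental domain, fix a $\Gamma$-equivariant Borel map $r:\mathbb H^3\to\Gamma$. The Borel invariant is
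$$\mathcal B(\rho)=\langle c_\rho,[M]\rangle,\qquad c_\rho(y_0,\dots,y_3)=\beta\big(\rho(r(y_0)),\dots,\rho(r(y_3))\big).$$

*Remark.* This is the invariant of [2]. There the class is represented by $B'(g_0F,\dots,g_3F)$, where $F$ is a fixed flag and $B'$ is a bounded invariant Borel cocycle on $\mathcal F$ extending $B$. For any such $B'$, that representative and $\beta$ differ by the coboundary of the bounded invariant prism cochain
$$\sum_{j=0}^2(-1)^j\int B'(g_0F,\dots,g_jF,\,g_jA_j,\dots,g_2A_2)\,d\nu^3(A).$$
No extension of $B$ is used below.

### Smearing

Let $dh$ be the invariant probability measure on $X=\Gamma\backslash\mathrm{Isom}(\mathbb H^3)$. For $x\in(\mathbb H^3)^4$ and a bounded $\Gamma$-invariant Borel function $\psi$ on $(\mathbb H^3)^4$, put
$$I_x(\psi)=\int_X\varepsilon(h)\,\psi(hx_0,\dots,hx_3)\,dh .$$
Clearly $I_x(\operatorname{vol})=\operatorname{vol}(x)$. We use two further properties.

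**(R) Reflection.** *If $\psi$ does not depend on one of its four variables, then $I_x(\psi)=0$.*

Indeed, some reflection $\tau$ fixes the other three points $x_i$, and the substitution $h\mapsto h\tau$ changes the sign of the integral.

**(C) Change of vertex.** *Let $C$ be a bounded invariant Borel cocycle on a $\Gamma$-space $Y$. Let $\psi(y)=C(f_0(y_0),\dots,f_3(y_3))$, where the $f_i:\mathbb H^3\to Y$ are equivariant Borel maps. Then $I_x(\psi)$ does not change when one $f_i$ is replaced by another such map $f_i'$.*

Indeed, apply the cocycle identity to $f_0(y_0),\dots,f_i(y_i),f_i'(y_i),\dots,f_3(y_3)$. It expresses the change in $\psi$ as a signed sum of three terms, each omitting one variable $y_l$, and (R) applies. By Lemma 1, this also works for $C=B$, provided these five flags are always generic.

The next lemma is a form of Thurston's smearing construction [10, Chapter 6]; compare the transfer formula in [1].

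**Lemma 4.** *Every bounded $\Gamma$-invariant Borel cocycle $c$ on $\mathbb H^3$ satisfies*
$$I_x(c)=\frac{\langle c,[M]\rangle}{\operatorname{Vol}(M)}\operatorname{vol}(x).$$

*Proof.* Lift a maximal 1-separated subset of $M$ to $\mathbb H^3$, and let $q$ be an equivariant Borel nearest-point map onto this lift. Then $q$ has locally finite image and moves points by at most 1. Let $\sigma(h)$ be the projection to $M$ of the straight simplex with vertices $q(hx_0),\dots,q(hx_3)$. Define a chain
$$z=\sum_\sigma a_\sigma\sigma,\qquad a_\sigma=\int_{\{h\in X:\ \sigma(h)=\sigma\}}\varepsilon(h)\,dh .$$
We have $\sum|a_\sigma|\le1$. The chain is locally finite, because its lifted simplices have bounded diameter and vertices in a locally finite set. It is a cycle by (R), applied to the indicator function of the event that the $i$-th face is a given triangle. So $z$ represents $\lambda[M]$ in locally finite homology, for some $\lambda\in\mathbb R$.

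Since $b$ is bounded and $z$ is a summable cycle, $\delta b(z)=0$. Discarding the simplices contained in $E$ leaves a finite relative cycle representing $\lambda[M,E]$. Using (C) to insert $q$ at each vertex, we obtain
$$I_x(c)=c(z)=(c-\delta b)(z)=\lambda\,\langle c,[M]\rangle .$$

To find $\lambda$, let $\omega$ be the volume form of $M$. For compactly supported smooth $\chi:M\to[0,1]$ we have $\int_z\chi\omega=\lambda\int_M\chi\omega$. Letting $\chi\uparrow1$ gives $\operatorname{vol}(z)=\lambda\operatorname{Vol}(M)$, by dominated convergence. Finally, $\operatorname{vol}(z)=I_x(\operatorname{vol})=\operatorname{vol}(x)$ by (C). ∎

### The formula

Call a tuple of flags $(A_0,\dots,A_m)$ *admissible* for $\rho$ if $(\rho(\gamma_0)A_0,\dots,\rho(\gamma_m)A_m)$ is generic for all $\gamma_0,\dots,\gamma_m\in\Gamma$.

A generic tuple stays generic when we append any flag outside a proper subvariety of $\mathcal F$. Since $\Gamma$ is countable, an admissible tuple stays admissible when we append $\nu$-almost any flag. In particular, every $\rho$ has admissible tuples of every length.

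**Proposition 5.** *Let $(A_0,\dots,A_3)$ be admissible for $\rho$, and put $f^i(y)=\rho(r(y))A_i$. Then for all $x\in(\mathbb H^3)^4$,*
$$\int_X\varepsilon(h)\,B\big(f^0(hx_0),\dots,f^3(hx_3)\big)\,dh=\frac{\mathcal B(\rho)}{\operatorname{Vol}(M)}\operatorname{vol}(x). \tag{2}$$

*Proof.* Denote the left side by $S(A)$. For almost every $A'\in\mathcal F^4$ the 8-tuple $(A,A')$ is admissible, and four applications of (C) give $S(A)=S(A')$. By Fubini's theorem, $S(A)=\int S(A')\,d\nu^4(A')=I_x(c_\rho)$. Now apply Lemma 4. ∎

### The inequality, and the "if" part of Theorem A

By (1) and (2), $|\mathcal B(\rho)\operatorname{vol}(x)|\le Nv_3\operatorname{Vol}(M)$. Letting $\operatorname{vol}(x)\to v_3$ proves the inequality.

For $\rho=\pi_n|_\Gamma$, choose $\eta_0,\dots,\eta_3\in\mathbb P^1$ in distinct $\Gamma$-orbits. By Lemma 2 the flags $A_i=\varphi(\eta_i)$ are admissible, and
$$B\big(f^0(y_0),\dots,f^3(y_3)\big)=N\operatorname{vol}\big(r(y_0)\eta_0,\dots,r(y_3)\eta_3\big).$$
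By (C) with $Y=\mathbb H^3\cup\mathbb P^1$, the left side of (2) equals $N I_x(\operatorname{vol})=N\operatorname{vol}(x)$. Thus $\mathcal B(\pi_n|_\Gamma)=N\operatorname{Vol}(M)$.

Finally, (2) applied to the flags $gA_i$ and $\overline{A_i}$ gives $\mathcal B(g\rho g^{-1})=\mathcal B(\rho)$ and $\mathcal B(\bar\rho)=-\mathcal B(\rho)$. ∎

## 4. Rigidity

### Proof of Theorem B

Suppose $\mathcal B(\rho_k)\to N\operatorname{Vol}(M)$. For each $k$ choose a quintuple $(A_{k,0},\dots,A_{k,4})$ admissible for $\rho_k$, and put
$$f_k^a(y)=\rho_k(r(y))A_{k,a}.$$
These maps $\mathbb H^3\to\mathcal F$ are $\rho_k$-equivariant. We call $a\in\{0,\dots,4\}$ a *colour*.

Let $\Omega\subset H$ be a Borel fundamental domain for $\Gamma$, with Haar measure normalized to be a probability measure. Fix a metric $d$ on $\mathcal F$. Random flags converge in probability exactly when their expected distance to the limit tends to 0. Lemma 3 also holds for convergence in probability, because a sequence converges in probability to a limit exactly when every subsequence has a further subsequence converging to that limit almost surely.

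**Step 1: a propagation rule.** A *probe* at $\xi\in\mathbb P^1$ is a pair $p=(a,(y_k))$, where $a$ is a colour and $y_k\in\mathbb H^3$ tends to $\xi$. It defines random flags
$$F_k^p(h)=f_k^a(hy_k),\qquad h\in\Omega .$$
Call four probes $p_0,\dots,p_3$ a *regular family* if they have distinct colours and lie at the points of a regular quadruple $\xi$.

For such a family, apply (2) to $\rho_k$ and the $k$-th points of the four probes. The right side tends to $N\operatorname{vol}(\xi)=\pm Nv_3$, while the integrand takes values in $[-Nv_3,Nv_3]$. So the integrand tends to $N\operatorname{vol}(\xi)$ in $L^1(X)$. Restricting to $\varepsilon=1$, we get
$$B(F_k^{p_0},\dots,F_k^{p_3})\to N\operatorname{vol}(\xi)\quad\text{in probability on }\Omega. \tag{3}$$

Fix an *initial* regular family at $(\infty,0,1,e^{i\pi/3})$. Let $g_k:\Omega\to G$ be the Borel maps given for this family by the formula in Lemma 3(a). Call a probe $p$ at a point $\xi$ *good* if
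$$g_kF_k^p\to\varphi(\xi)\quad\text{in probability.}$$
The four initial probes are good, by (3) and Lemma 3(a). From (3), the $G$-invariance of $B$ and Lemma 3(b), we obtain:

> **Rule.** If three probes of a regular family are good, so is the fourth.

**Step 2: every probe is good.** Let $\Sigma\subset\mathbb P^1$ be the set of points at which every probe is good.

*The four initial points lie in $\Sigma$.* Let $p$ be a probe at one of them. If the initial probe at one of the other three points has the colour of $p$, give it the unused fifth colour instead; by the Rule it stays good. Now $p$ forms a regular family with three good probes, so it is good.

*The set $\Sigma$ is dense.* By the Rule, if three points of a regular quadruple lie in $\Sigma$, so does the fourth. The vertices of an equilateral triangle in $\mathbb C$ form a regular quadruple with $\infty$. By inversion, they also form one with the centre of the triangle.

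Since $\infty\in\Sigma$, it follows that if $\Sigma$ contains the vertices of an equilateral triangle, it contains all vertices and centres of the triangular tiling generated by that triangle. The centres of two adjacent tiles and a common vertex form an equilateral triangle smaller by a factor $\sqrt3$. Starting from $0,1,e^{i\pi/3}$ and iterating, we find arbitrarily fine triangular lattices in $\Sigma$.

*Every point $\xi$ carries a good probe of each colour $a$.* Use the ball model, with $\mathbb P^1$ as the unit sphere, and put
$$\Delta_k(\eta)=\int_\Omega d\Big(g_k(h)\,f_k^a\big(h((1-\tfrac1k)\eta)\big),\ \varphi(\eta)\Big)\,dh .$$
Choose $\eta_j\in\Sigma$ with $\eta_j\to\xi$. For each $j$ we have $\Delta_k(\eta_j)\to0$. Hence $\Delta_k(\eta_{j(k)})\to0$ if $j(k)\to\infty$ slowly enough. Since $\varphi$ is continuous, the points $(1-\frac1k)\eta_{j(k)}$ form a good probe at $\xi$ of colour $a$.

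Any probe can therefore be completed to a regular family by three good probes. By the Rule, it is good.

**Step 3: the conjugating elements.** Write $f_k=f_k^0$, and fix $y_k\in\mathbb H^3$ tending to $\infty\in\mathbb P^1$. For every $s\in H$, the probe $(0,(sy_k))$ at $s\infty$ is good, so
$$\int_\Omega d\big(g_k(h)f_k(hsy_k),\ \varphi(s\infty)\big)\,dh\to0 .$$
Integrate over $s$ against a probability measure equivalent to Haar measure. By dominated convergence, the integrand tends to 0 in $L^1(\Omega\times H)$. After passing to a subsequence, it tends to 0 almost everywhere.

By Fubini's theorem, we can fix one $h\in\Omega$ for which it tends to 0 for almost every $s$. Put $u_k=\pi_n(h)g_k(h)$ and $t=hs$. Then
$$u_kf_k(ty_k)\to\varphi(t\infty)\qquad\text{for almost every }t\in H. \tag{4}$$

As $\Gamma$ is countable, there are $t_0,t_1,t_2\in H$, with the points $t_i\infty$ distinct, such that the convergence in (4) holds on all three cosets $\Gamma t_i$. The triples $T_k=(u_kf_k(t_iy_k))_{i=0,1,2}$ converge to the generic triple $T=(\varphi(t_i\infty))_{i=0,1,2}$.

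Let $\gamma\in\Gamma$ and $w_k=u_k\rho_k(\gamma)u_k^{-1}$. Equivariance of $f_k$ and (4) give
$$w_kT_k=\big(u_kf_k(\gamma t_iy_k)\big)_{i}\to\pi_n(\gamma)T .$$
For large $k$ these triples are generic, and so
$$w_k=\Phi(w_kT_k)\,\Phi(T_k)^{-1}\to\Phi(\pi_n(\gamma)T)\,\Phi(T)^{-1}=\pi_n(\gamma).$$

This proves the assertion along a subsequence. The same argument applies to every subsequence of $(\rho_k)$. Hence, in any metric for the product topology on $G^\Gamma$, the distance from $\pi_n|_\Gamma$ to the conjugacy class of $\rho_k$ tends to 0. ∎

### The "only if" part of Theorem A

Suppose $|\mathcal B(\rho)|=N\operatorname{Vol}(M)$. Replacing $\rho$ by $\bar\rho$ if necessary, assume $\mathcal B(\rho)>0$. Theorem B for the constant sequence gives $u_k\rho u_k^{-1}\to\pi_n|_\Gamma$.

In the compact projective space of $n\times n$ matrices, a subsequence of $u_k$ converges to the class $[U]$ of a nonzero matrix. Passing to the limit in $u_k\rho(\gamma)=(u_k\rho(\gamma)u_k^{-1})\,u_k$ gives
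$$[U]\,\rho(\gamma)=\pi_n(\gamma)\,[U]\qquad(\gamma\in\Gamma).$$
So the image of $U$ is a nonzero $\pi_n(\Gamma)$-invariant subspace. By (F3), $U$ is invertible, and it conjugates $\rho$ to $\pi_n|_\Gamma$. ∎

*Remark (torsion).* For a lattice $\Gamma$ with torsion, [2] sets $\mathcal B(\rho)=\mathcal B(\rho|_\Lambda)/[\Gamma:\Lambda]$, where $\Lambda$ is torsion-free of finite index. Theorem A extends at once. Take $\Lambda$ normal. If $\rho=\pi_n$ on $\Lambda$, then for each $\gamma\in\Gamma$ the element $\pi_n(\gamma)^{-1}\rho(\gamma)$ centralizes $\pi_n(\Lambda)$. It therefore fixes the attracting flag of $\pi_n(\lambda)$ for every loxodromic $\lambda\in\Lambda$. These are Veronese flags, so it fixes a generic triple and is trivial.

## References

1. M. Bucher, M. Burger, A. Iozzi, *A dual interpretation of the Gromov–Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices*, in Trends in Harmonic Analysis, Springer INdAM Series, 2013. arXiv:1205.1018.
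2. M. Bucher, M. Burger, A. Iozzi, *The bounded Borel class and 3-manifold groups*, Duke Math. J. 167 (2018), 3129–3169. arXiv:1412.3428.
3. S. Francaviglia, A. Savini, *Volume rigidity at ideal points of the character variety of hyperbolic 3-manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 1325–1344.
4. S. Garoufalidis, D. Thurston, C. Zickert, *The complex volume of SL(n,ℂ)-representations of 3-manifolds*, Duke Math. J. 164 (2015), 2099–2160.
5. A. B. Goncharov, *Explicit construction of characteristic classes*, in I. M. Gelfand Seminar, Adv. Soviet Math. 16, Part 1 (1993), 169–210.
6. M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.
7. A. Guilloux, *Volume of representations and birationality of peripheral holonomy*, arXiv:1605.05917.
8. J. Ratcliffe, *Foundations of Hyperbolic Manifolds*, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.
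9. A. Savini, *Rigidity at infinity for the Borel function of the tetrahedral reflection lattice*, Algebr. Geom. Topol. 23 (2023), 1583–1600.
10. W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–1980.
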